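# Diffractive dissociation of gluons into heavy quark pairs beyond the eikonal approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-gluon exchange amplitude for $gp\to Q\bar Qp$ with the longitudinal momenta of the exchanged gluons kept exactly, for arbitrary skewedness, momentum transfer and quark mass. The known eikonal forward amplitude is color suppressed because the cuts through the gluon and through the quarks cancel. We find that the corresponding real parts add. The real part is therefore enhanced by $N_c^2[z^2+(1-z)^2]-1$, a factor between 3.5 and 8, and is not suppressed by any power of $x_{\mathbb P}$. At leading twist we express it through gluon and quark generalized parton distributions. It yields a lower bound on the cross section at each $t$, which survives spectator interactions at Born level. For a gluon density $xg\propto x^{-0.3}$, the real part of gluon exchange alone gives at least 2.8 times the eikonal cross section.

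## I. Introduction

The production of a heavy system together with a rapidity gap is usually described by parton densities of the Pomeron [1]. There is also a contribution in which the whole Pomeron momentum enters the hard process [2]. For heavy quarks this is the subprocess $gp\to Q\bar Qp$, studied in Refs. [3,4] and, in $k_\perp$-factorization, by Łuszczak, Schäfer and Szczurek [5].

Ref. [5] found the forward amplitude to be proportional to that of $\gamma p\to Q\bar Qp$, with a relative color factor $1/(N_c^2-1)$. That calculation is eikonal. It keeps only the imaginary part, neglects skewedness, and takes the gluon density at one value of $x$. The $t$-dependence is assumed to be exponential.

Spectator interactions have been included in the dipole approach [6], and Fucilla has recently treated gluon dissociation with multiple scattering resummed [7]. These works are also eikonal. For an incoming photon the longitudinal momentum dependence is known in collinear factorization [8,9]. Boussarie and Mehtar-Tani showed how to retain it together with the gluon transverse momenta [10], and we borrow their idea of keeping the light-cone time dependence of the target field. We know of no such calculation for an incoming gluon.

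For a photon, the real part is commonly restored by a factor $1+\tan^2(\pi\lambda/2)$ in the cross section, where $xg\propto x^{-\lambda}$. We show that this fails for a gluon. The corrections to the eikonal amplitude are of relative order $N_c^2\lambda$, and they can dominate it however small $x_{\mathbb P}$ is.

Section II derives the amplitude, its twist expansion, the quark exchange term and the lower bound. Section III evaluates them at small $x_{\mathbb P}$. All statements concern two-parton exchange at tree level.

## II. Diffractive amplitude for $gp\to Q\bar Qp$

The incoming gluon has momentum $q^+$ and no transverse momentum. The quark and antiquark carry fractions $z$ and $\bar z=1-z$. Their total transverse momentum is $\Delta=p_++p_-$ and their relative one is $k=\bar zp_+-zp_-$. We write

$$
\bar Q^2=k^2+m_Q^2,\qquad M^2(k)=\frac{\bar Q^2}{z\bar z},\qquad w=z^2+\bar z^2 .
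\tag{1}
$$

The proton gives up the momentum $2\xi P^-$, where $P=(p+p')/2$. With $\nu=2q^+P^-=\hat s/(1+\xi)$ we have $2\xi\nu=M^2+\Delta^2$ and $x_{\mathbb P}=2\xi/(1+\xi)$. We assume $m_p^2,|t|\ll\hat s$.

The vertex $V(k)$ for $g\to Q\bar Q$ is a polynomial of first degree in $k$. The wave function $\psi=V/M^2$ is thus a helicity-dependent combination of $\psi_0=1/\bar Q^2$ and $\psi_1=k/\bar Q^2$. The splitting probability is $(\alpha_S/4\pi^2)(w\psi_1^2+m_Q^2\psi_0^2)\,dz\,d^2k$.

As in $k_\perp$-factorization, the target field in the gauge $A^+=0$ has the single component $A^-$. We keep its dependence on $y^+$. The gluon absorbed first carries $(\xi+x)P^-$ and $\kappa_1$, and the second carries $(\xi-x)P^-$ and $\kappa_2=\Delta-\kappa_1$. Their distribution is defined by

$$
\int dy^+d^2y\,e^{i(\xi+x)P^-y^+-i\kappa_1\cdot y}\,
\langle p'|A^{-a}(0)A^{-b}(y^+,y)|p\rangle
=\frac{\delta^{ab}}{N_c^2-1}\,\frac{8\pi^2P^-\,\mathcal F(x,\kappa_1,\kappa_2)}{\kappa_1^2\kappa_2^2}.
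\tag{2}
$$

In the diagonal limit $\mathcal F=\partial(xg)/\partial\log\kappa^2$. We keep the part that is independent of the proton spin, since the other parts add incoherently for unpolarized protons. It is real by hermiticity and $PT$ invariance. Bose symmetry gives

$$
\mathcal F(x,\kappa_1,\kappa_2)=\mathcal F(-x,\kappa_2,\kappa_1).
\tag{3}
$$

We use light-cone perturbation theory [11] and multiply all minus momenta by $2q^+$. A gluon of transverse momentum $p$ then has energy $p^2$, and a pair has energy $p^2+M^2(k)$. Each parton couples through $2q^+g\,T^aA^{-a}$, independently of helicity and without instantaneous terms.

Let $k_Q=k-\bar z\kappa_2$ and $k_{\bar Q}=k+z\kappa_2$ be the relative momenta before the second gluon is absorbed by the quark or the antiquark. The state between the two absorptions has one of three denominators $D_a=\nu(x-x_a+i0)$, with

$$
x_g=-\xi+\frac{\kappa_1^2}{\nu},\qquad
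x_Q=x_g+\frac{M^2(k_Q)}{\nu},\qquad
x_{\bar Q}=x_g+\frac{M^2(k_{\bar Q})}{\nu}.
\tag{4}
$$

On the octet state $T_Q+T_{\bar Q}=T_g$. Hence $T_Q\cdot T_g=T_{\bar Q}\cdot T_g=N_c/2$ and $T_Q\cdot T_{\bar Q}=1/(2N_c)$. There are seven ordered graphs:

| first, second gluon absorbed by | contribution |
|---|---|
| $g,\ g$ | $N_c\,\psi(k)/D_g$ |
| $g,\ Q$ | $\frac{N_c}{2}\,\psi(k_Q)\,(1/D_Q-1/D_g)$ |
| $g,\ \bar Q$ | $\frac{N_c}{2}\,\psi(k_{\bar Q})\,(1/D_{\bar Q}-1/D_g)$ |
| $Q,\ Q$ | $-C_F\,\psi(k-\bar z\Delta)/D_Q$ |
| $\bar Q,\ \bar Q$ | $-C_F\,\psi(k+z\Delta)/D_{\bar Q}$ |
| $\bar Q,\ Q$ | $-\frac1{2N_c}\psi(k-\bar z\Delta+\kappa_1)/D_Q$ |
| $Q,\ \bar Q$ | $-\frac1{2N_c}\psi(k+z\Delta-\kappa_1)/D_{\bar Q}$ |

In the second and third rows we split $V/(D_gD_a)$ using $D_g-D_a=M^2(k_a)$. The sum is $T=(2N_c)^{-1}\sum_ac_a/D_a$, where

$$
\begin{aligned}
c_g&=N_c^2\,[\,2\psi(k)-\psi(k_Q)-\psi(k_{\bar Q})\,],\\
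c_Q&=\psi(k-\bar z\Delta)-\psi(k-\bar z\Delta+\kappa_1)+N_c^2\,[\,\psi(k_Q)-\psi(k-\bar z\Delta)\,],\\
c_{\bar Q}&=\psi(k+z\Delta)-\psi(k+z\Delta-\kappa_1)+N_c^2\,[\,\psi(k_{\bar Q})-\psi(k+z\Delta)\,].
\end{aligned}
\tag{5}
$$

To obtain the invariant amplitude, we multiply $T$ by $-(2q^+g)^2$ and by the coefficient of $\delta^{ab}$ in Eq. (2), and integrate with $P^-dx\,d^2\kappa_1/(2\pi)^3$. The $x$-integral defines

$$
\mathcal C(y)=-\frac1\pi\int_{-1}^1dx\,\frac{\mathcal F(x,\kappa_1,\kappa_2)}{x-y+i0},
\qquad \operatorname{Im}\mathcal C(y)=\mathcal F(y,\kappa_1,\kappa_2).
\tag{6}
$$

The result is

$$
\boxed{\;\mathcal M=t^a\,\frac{4\pi^2\nu}{N_c(N_c^2-1)}\,\Phi[\psi],\qquad
\Phi[\psi]=\frac12\int\frac{d^2\kappa_1\,\alpha_S}{\pi\kappa_1^2\kappa_2^2}\sum_{a=g,Q,\bar Q}c_a\,\mathcal C(x_a).\;}
\tag{7}
$$

No expansion in $x_{\mathbb P}$, $\Delta$, $\kappa_{1,2}$ or $1/N_c$ has been made. Put $\Phi_{0,1}=\Phi[\psi_{0,1}]$. From $d\hat\sigma/dt=|\mathcal M|^2/(16\pi\hat s^2)$ and the normalization of $\psi$,

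$$
\frac{d\hat\sigma}{dz\,d^2k\,dt}=\frac{\pi\alpha_S}{4N_c^2(N_c^2-1)^2(1+\xi)^2}\Big\{w|\Phi_1|^2+m_Q^2|\Phi_0|^2\Big\}.
\tag{8}
$$

At $\Delta=0$, with $\mathcal C_a=\mathcal C(x_a)$, Eq. (7) becomes

$$
\Phi=\frac12\int\frac{d^2\kappa\,\alpha_S}{\pi\kappa^4}\Big\{[\psi(k)-\psi(k+\kappa)]\,\mathcal C_Q
+N_c^2[\psi(k)-\psi(k+\bar z\kappa)](\mathcal C_g-\mathcal C_Q)+(Q\to\bar Q)\Big\}.
\tag{9}
$$

The antiquark term follows from $z\leftrightarrow\bar z$ and $\kappa\to-\kappa$. In the eikonal approximation every $\mathcal C_a$ is replaced by the same $i\mathcal F$. The $N_c^2$ terms then cancel, and Eqs. (8) and (9) reproduce Ref. [5], including its normalization.

The cancellation does not extend to the real part. For small $\kappa$ the poles lie at $x_g\simeq-\xi$ and $x_Q\simeq+\xi$, and Eq. (3) implies

$$
\mathcal C(-\xi;\kappa_1,\kappa_2)=-\mathcal C(\xi;\kappa_2,\kappa_1)^* .
\tag{10}
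$$

Thus $\mathcal C_g-\mathcal C_Q\simeq-2\operatorname{Re}\mathcal C(\xi)$.

### A. Twist expansion

We expand Eq. (7) to second order in $\kappa_{1,2}/\bar Q$. We assume that $\mathcal C$ is continuously differentiable near $\pm\xi$, as is already needed in photoproduction [8]. The $\kappa$-integrals are cut at $\bar Q$, with the usual logarithmic accuracy. Let $\nabla=\partial/\partial k$ and define

$$
K=N_c^2w-1,\qquad
L(\kappa)=N_c^2\Big[(\bar z-z)\,\kappa\cdot\nabla-\frac w2(\kappa\cdot\nabla)^2\Big]\psi .
\tag{11}
$$

Taylor expansion of Eq. (5) gives

$$
c_g\simeq L(\kappa_2),\qquad
c_Q+c_{\bar Q}\simeq L(\kappa_1)-K(\kappa_1\cdot\nabla)(\kappa_2\cdot\nabla)\psi .
\tag{12}
$$

All $c_a$ start at first order, so the poles are needed only to first order:

$$
x_g\simeq-\xi,\qquad x_Q\simeq\xi-\frac{2k\cdot\kappa_2}{z\nu},\qquad x_{\bar Q}\simeq\xi+\frac{2k\cdot\kappa_2}{\bar z\nu}.
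$$

The shifts multiply $c_Q\simeq(N_c^2\bar z-1)\,\kappa_1\cdot\nabla\psi$ and $c_{\bar Q}\simeq(1-N_c^2z)\,\kappa_1\cdot\nabla\psi$. With $\nu\simeq M^2/2\xi$ we obtain

$$
\sum_ac_a\mathcal C_a\simeq L(\kappa_1)\mathcal C(\xi)+L(\kappa_2)\mathcal C(-\xi)
-K\kappa_1^i\kappa_2^j\Big[\nabla_i\nabla_j\psi\;\mathcal C(\xi)+\frac{4\xi k^j\nabla_i\psi}{\bar Q^2}\,\mathcal C'(\xi)\Big].
\tag{13}
$$

By Eq. (10), the first two terms combine under the integral into $2iL(\kappa_1)\mathcal F(\xi,\kappa_1,\kappa_2)$. The last term contains the generalized parton distribution (GPD) of two field strengths,

$$
G^{ij}(x)=-\int\frac{d^2\kappa_1}{\pi}\,\frac{\kappa_1^i\kappa_2^j}{\kappa_1^2\kappa_2^2}\,\mathcal F,\qquad
\mathcal G_n^{ij}=-\frac{\xi^{n-1}}{\pi}\int dx\,\frac{G^{ij}(x)}{(x-\xi+i0)^n}.
\tag{14}
$$

The trace of $G^{ij}$ is the usual gluon GPD $F^g(x,\xi,t)$ [8]. We denote the traces of $\mathcal G_{1,2}^{ij}$ by $\mathcal H_{1,2}$. Then

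$$
\boxed{\;\Phi\simeq\frac{\alpha_SK}{2}\Big[\nabla_i\nabla_j\psi\;\mathcal G_1^{ij}+\frac{4k^j\nabla_i\psi}{\bar Q^2}\,\mathcal G_2^{ij}\Big]
+i\alpha_S\int\frac{d^2\kappa_1}{\pi\kappa_1^2\kappa_2^2}\,L(\kappa_1)\,\mathcal F(\xi,\kappa_1,\kappa_2).\;}
\tag{15}
$$

The first term factorizes. Its color factor is $K/2N_c=C_F-N_cz\bar z$, the one familiar from inclusive $gg\to Q\bar Q$. The second term is purely imaginary and comes from a gluon with no longitudinal momentum. An analogous Glauber contribution occurs in pion dissociation into jets [12].

The part of the second term that is linear in $\kappa_1$ is proportional to $(1-2z)\,\Delta\cdot\nabla\psi$. It corresponds to the term $\bar\Gamma^{(2)}$ of Ref. [5], which vanishes at $\Delta=0$ and is lost in an exponential extrapolation in $t$.

### B. Collinear check and quark exchange

The real part of Eq. (15) can be derived independently, with collinear on-shell gluons described by a transverse field $A^i(y^+)$. The relative momentum in $M^2$ and in $V$ is then replaced by $k-\delta$, where

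$$
\delta=g(\bar zT_Q-zT_{\bar Q})^aA^a,\qquad (\bar zT_Q-zT_{\bar Q})^2=K/2N_c .
$$

The term $g^2(T_g\cdot A)^2$ is common to the gluon and the pair and cancels. The chromomagnetic coupling has no color-singlet part.

Put $\mu_{1,2}=(\xi\pm x)\nu$, so that $\mu_1+\mu_2=M^2$. The first gluon creates the pair with amplitude $-\delta_1\cdot(\nabla V-\psi\nabla M^2)=-M^2\delta_1\cdot\nabla\psi$. The pair propagates with $-1/\mu_2$ and absorbs the second gluon with $-2k\cdot\delta_2/z\bar z$. Adding the contact term and removing $g^2$, we find

$$
T_\perp=-\frac{K}{2N_c}\,\frac{A_1^iA_2^j}{z\bar z}\Big[\delta^{ij}\psi+\frac{2M^2k^j\nabla_i\psi}{\mu_2}\Big].
\tag{16}
$$

The two descriptions have the same field strength if $2q^+A^-\kappa^i$ is identified with $\mu A^i$, up to a common sign. Away from $x=\pm\xi$, the kernel behind the last term of Eq. (13) then becomes

$$
\frac{K}{2N_c}A_1^iA_2^j\Big[\mu_1\nabla_i\nabla_j\psi+\frac{2k^j\nabla_i\psi}{z\bar z}-\frac{2M^2k^j\nabla_i\psi}{z\bar z\,\mu_2}\Big].
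$$

Symmetrize its first two terms under $1\leftrightarrow2$. Because $V$ is of first degree,

$$
\bar Q^2\nabla_i\nabla_j\psi+2(k^i\nabla_j+k^j\nabla_i)\psi+2\delta^{ij}\psi=0 ,
\tag{17}
$$

and the kernel reduces to Eq. (16). The coefficient function of the real part is therefore not an artifact of keeping only $A^-$.

A light $q\bar q$ pair can be exchanged at the same order. Of the five graphs for $gq\to Q\bar Qq$, three have a single gluon in the $t$-channel and vanish for singlet exchange. The other two describe timelike Compton scattering $gp\to g^*p$, followed by $g^*\to Q\bar Q$.

The spin-independent Compton amplitude is [13]

$$
-\sum_qe_q^2\int dx\,F^q(x)\Big[\frac1{x+\xi+i0}+\frac1{x-\xi-i0}\Big].
$$

We replace $e_q^2$ by $g^2/2N_c$ and multiply by $t^a\psi$. With $F^S(x)=\sum_q[F^q(x)-F^q(-x)]$, the addition to $\Phi$ is

$$
\Phi_q=\alpha_S(N_c^2-1)z\bar z\,\frac{\psi}{\bar Q^2}\,\mathcal H_S,\qquad
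\mathcal H_S=-\frac\xi\pi\int dx\,\frac{F^S(x)}{x-\xi-i0}.
\tag{18}
$$

At $\Delta=0$ we have $G^{ij}=\delta^{ij}F^g/2$, and the last term of Eq. (15) equals $-\frac i4\alpha_SN_c^2wF^g(\xi,\xi)\nabla^2\psi$. The trace of Eq. (17) gives $\psi=-\frac14(\bar Q^2\nabla^2\psi+4k\cdot\nabla\psi)$. The total forward amplitude is thus

$$
\Phi=-\frac{\alpha_S}{4}\Big[X_1\nabla^2\psi+X_2\frac{4k\cdot\nabla\psi}{\bar Q^2}\Big],
$$

$$
\begin{aligned}
X_1&=iF^g(\xi,\xi)-K\operatorname{Re}\mathcal H_1+(N_c^2-1)z\bar z\,\mathcal H_S,\\
X_2&=-K\mathcal H_2+(N_c^2-1)z\bar z\,\mathcal H_S .
\end{aligned}
\tag{19}
$$

Carrying out the derivatives,

$$
\Phi_0=\frac{\alpha_S}{\bar Q^6}\big[(m_Q^2-k^2)X_1+2k^2X_2\big],\qquad
\Phi_1=\frac{\alpha_S\,k}{\bar Q^6}\big[2m_Q^2X_1+(k^2-m_Q^2)X_2\big].
\tag{20}
$$

With $\tau=k^2/m_Q^2$ the forward cross section is

$$
\frac{d\hat\sigma}{dz\,d\tau\,dt}=\sigma_0\,\mathcal Q(X_1,X_2),\qquad
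\sigma_0=\frac{\pi^2\alpha_S^3}{4N_c^2(N_c^2-1)^2(1+\xi)^2m_Q^4(1+\tau)^6},
$$

$$
\mathcal Q(a,b)=|(1-\tau)a+2\tau b|^2+w\tau\,|2a-(1-\tau)b|^2 .
\tag{21}
$$

We can now compare with earlier work.

- The leading-twist formula of Ref. [5] is the case $X_1=i\,xg$, $X_2=0$, $\xi\ll1$.
- Dropping the $N_c^2$ terms of Eq. (5) leaves the photoproduction amplitude, up to normalization, with $X_n=\mathcal H_n$. The brackets in Eq. (20) then equal $-\bar Q^2/2\pi$ times the integrals $I_L^g$ and $I_T^g$ in Eqs. (30) and (32) of Ref. [8], at $Q^2=0$. This checks the mass dependence and the double poles.
- Yuan and Chao [4] noticed that the three cuts probe different momentum fractions and expected this to matter. They did not evaluate the effect, and they discarded the real part by a signature argument. In the eikonal limit we agree with Ref. [5] and not with their formula.

### C. A lower bound at each momentum transfer

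For $\Delta\neq0$, reflection symmetry allows $G^{ij}$ one further structure, a traceless symmetric tensor built from $\Delta$. It enters $\Phi_0$, and the components of $\Phi_1$ along and across $k$, with $\cos2\phi$ or $\sin2\phi$, where $\phi$ is the angle between $k$ and $\Delta$. After averaging over $\phi$ it does not interfere with the trace.

Omitting this structure and all of $\operatorname{Im}\Phi$ can only lower the average of Eq. (8). Hence, up to power corrections,

$$
\Big\langle\frac{d\hat\sigma}{dz\,d\tau\,dt}\Big\rangle\ge\sigma_0\,\mathcal Q(\operatorname{Re}X_1,\operatorname{Re}X_2),
\tag{22}
$$

with the GPDs taken at the given $t$.

The quantity $X_2$ depends on the poorly known slope of $F^g$ at $x=\xi$, but it can be eliminated. For real arguments $\mathcal Q=Aa^2+2Bab+Cb^2$, where

$$
A=(1-\tau)^2+4w\tau,\qquad B=2(1-w)\tau(1-\tau),\qquad C=4\tau^2+w\tau(1-\tau)^2 .
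$$

One finds $AC-B^2=w\tau(1+\tau)^4$. For $\tau>0$ the minimum over $b$ is $Aa^2/(1+\epsilon)$, with

$$
\epsilon=\frac{B^2}{AC-B^2}=\frac{(1-w)^2}{w}\,u(1-u),\qquad u=\frac{4\tau}{(1+\tau)^2}.
$$

At $\tau=0$ we simply have $\mathcal Q=Aa^2$. Since $\frac12\le w\le1$ and $0\le u\le1$, we have $\epsilon\le\frac12\cdot\frac14$. Therefore

$$
\boxed{\;\Big\langle\frac{d\hat\sigma}{dz\,d\tau\,dt}\Big\rangle\ge\frac89\,\sigma_0\big[(1-\tau)^2+4w\tau\big]
\Big[K\operatorname{Re}\mathcal H_1-(N_c^2-1)z\bar z\operatorname{Re}\mathcal H_S\Big]^2.\;}
\tag{23}
$$

The value $\epsilon=1/8$ is reached at $z=1/2$, $\tau=3\pm2\sqrt2$. The constant $8/9$ thus cannot be raised without information on $X_2$ or on the omitted terms.

Field components other than $A^-$ could add to the Glauber term in Eq. (15), and we have not calculated such additions. They carry the factor $-2\pi i\,\delta(\mu)$ of a gluon without longitudinal momentum. Eq. (23) holds for any value of $\operatorname{Im}\Phi$.

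### D. Hadron-level cross section

At fixed $x_{\mathbb P}$ the incoming gluon has the momentum fraction $x_A=(M^2+\Delta^2)/(x_{\mathbb P}s)$. In the collinear approximation,

$$
\frac{d\sigma(pp\to XQ\bar Q+p)}{dx_{\mathbb P}\,dz\,d\tau\,dt}
=\frac{x_A\,g(x_A,\bar Q^2)}{x_{\mathbb P}}\,\frac{d\hat\sigma}{dz\,d\tau\,dt}.
\tag{24}
$$

This omits graphs in which the exchanged gluons couple to spectators, which are known to be large [6]. At the order of two-gluon exchange they cannot spoil the bound obtained by inserting Eq. (23) into Eq. (24).

To show this, we treat the spectators as in the dipole approach, frozen at transverse positions $b_j$ in the state $\Psi$ of the dissociating proton. The color generator $T_j$ of a spectator commutes with those of the active partons. Its coupling is therefore integrated over all $y^+$ and selects a gluon with $\mu=0$. Two such gluons cannot supply the mass of the pair.

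A graph with one spectator coupling contains $-2\pi i\,\delta(\mu)\,T_j^c\,e^{i\kappa\cdot b_j}$ times the one-gluon amplitude

$$
T_g^c\,\psi(k)-T_Q^c\,\psi(k-\bar z\kappa')-T_{\bar Q}^c\,\psi(k+z\kappa'),\qquad \kappa'=\Delta-\kappa .
$$

Let $R$ be the real part of the leading-twist parton amplitude, acting on $\Psi$, and let $\mathcal A$ be the full amplitude. The operator $R$ does not act on the spectators and preserves the color of the gluon. After the sum over remnant states, its interference with a spectator graph involves the projectile only through

$$
\langle\Psi|\,T_j\cdot T_g\;e^{i\kappa\cdot(b_j-b_g)}\,|\Psi\rangle .
$$

For an unpolarized proton, hermiticity and reflection symmetry make this a real matrix in the Cartesian gluon polarizations. The sum over heavy quark helicities is real in the same basis. The overlap with each spectator graph is therefore imaginary, and $\operatorname{Re}\langle R\Psi|\mathcal A\Psi\rangle=\|R\Psi\|^2$ at leading power. The Cauchy–Schwarz inequality gives $\|\mathcal A\Psi\|^2\ge\|R\Psi\|^2$, as claimed.

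Further rescatterings, which make up the gap survival factor, are not included here.

## III. Results at small $x_{\mathbb P}$

For $xg\propto x^{-\lambda}$ with $0<\lambda<1$, the double distribution representation [14] gives at small $x$ and $\xi$

$$
F^g(x,\xi)=\int_{-1}^1d\alpha\,p(\alpha)\,|x-\alpha\xi|^{-\lambda}.
\tag{25}
$$

The singlet $F^S$ is the $x$-derivative of a function of the same form. We use the principal value

$$
\mathrm{P}\!\int_{-\infty}^\infty\frac{dv\,|v|^{-\lambda}}{v-y}=-\pi\rho\,y^{-\lambda}\quad(y>0),\qquad \rho=\tan\frac{\pi\lambda}{2},
$$

and its derivative, at $y=(1-\alpha)\xi$. For any profiles that vanish fast enough at $\alpha=\pm1$, this gives

$$
\mathcal H_1=(\rho+i)F^g,\qquad \mathcal H_2=-\eta(\rho+i)F^g,\qquad \mathcal H_S=r(\rho-i)F^g .
\tag{26}
$$

Here $\eta=-\xi\,\partial_x\log F^g$ and $r=\xi F^S/F^g$, with everything evaluated at $x=\xi$. Putting $\zeta=(N_c^2-1)z\bar z\,r$, we obtain

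$$
X_1=F^g\big[i(1-\zeta)-\rho(K-\zeta)\big],\qquad
X_2=F^g\big[K\eta(\rho+i)+\zeta(\rho-i)\big].
\tag{27}
$$

The eikonal result is recovered for $\lambda,r\to0$, so it is the correct leading-logarithmic term. Its corrections, however, are governed by $N_c^2\lambda$ and $N_c^2r$, and they do not fall with $x_{\mathbb P}$.

Let $\mathcal R$ be the ratio of our cross section to the leading-twist formula of Ref. [5]. In the latter we replace $xg$ by $F^g(\xi,\xi,t)$, so that $\mathcal R$ excludes the usual skewing factor. For $N_c=3$ we have $K=8-18z\bar z$. For $0\le r\le7/4$, Eq. (23) then gives

$$
\mathcal R\ge\frac89\Big(\frac72-2r\Big)^2\tan^2\frac{\pi\lambda}{2}
\tag{28}
$$

for all $z$, $\tau$ and profiles. At $\lambda=0.3$ the right side is 2.8 for $r=0$ and 1.4 for $r=1/2$.

To illustrate the full forward result we take $p(\alpha)\propto(1-\alpha^2)^{1+\lambda}$, which reproduces the skewing factor of Ref. [15]. A ratio of beta functions gives $\eta=\lambda(3+\lambda)/2$. By Eq. (21),

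$$
\mathcal R(\tau=0)=\Big|\frac{X_1}{F^g}\Big|^2,\qquad
\mathcal R(\tau=1)=\Big|\frac{X_1}{F^g}\Big|^2+\frac1w\Big|\frac{X_2}{F^g}\Big|^2 .
$$

The table lists these expressions for sample values of $\lambda$ and $r$, which are not fits. Unlike Eq. (28), its entries rely on the imaginary part as given by $k_\perp$-factorization and Eq. (18).

| $\lambda$ | $r$ | $z=0.5,\ \tau=0$ | $z=0.5,\ \tau=1$ | $z=0.2,\ \tau=0$ | $z=0.2,\ \tau=1$ |
|---|---|---|---|---|---|
| 0.2 | 0 | 2.3 | 5.1 | 3.8 | 8.1 |
| 0.2 | 1/2 | 0.7 | 1.6 | 2.2 | 4.5 |
| 0.3 | 0 | 4.2 | 11.7 | 7.8 | 19.7 |
| 0.3 | 1/2 | 1.6 | 6.6 | 5.3 | 14.5 |

The customary factor $1+\rho^2$ would be 1.11 or 1.26. The actual correction can exceed an order of magnitude. It also changes the shape, favoring asymmetric pairs and larger $k$, so it cannot be absorbed into a constant gap survival factor. Quark exchange interferes destructively with gluon exchange at these points.

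## IV. Conclusions and outlook

We have obtained the two-gluon exchange amplitude for $gp\to Q\bar Qp$ with exact longitudinal kinematics, Eq. (7). It supplies the skewedness, real part and $t$-dependence that were neglected or assumed in Ref. [5], and contains that result as a limit.

Both the color suppression of the forward amplitude and its proportionality to photoproduction are properties of the eikonal approximation. The real part is enhanced by $N_c^2[z^2+(1-z)^2]-1$. At leading twist it factorizes into GPDs and bounds the cross section from below, also in the presence of Born-level spectator graphs.

We have not calculated loop corrections, the $Q\bar Qg$ state, gap survival, or the Glauber terms from other field components. Since the eikonal Born term is color suppressed, one-loop corrections may also be enhanced by $N_c^2$ relative to it. They are the natural next step toward predictions for the LHC.
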